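\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{quoted}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ab}{{\rm ab}}
\newcommand{\f}{\mathfrak f}

\begin{document}
\title{\bf Bi-orderability of one-relator groups with a principal relator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G=\langle x,t\mid u=(x^{t^d})^m\rangle$, where $m\geq1$ and $u$ is a word in $x,x^t,\dots,x^{t^{d-1}}$, and suppose that the Alexander polynomial of $G$ has $d$ positive real roots. Chiswell, Glass and Wilson proved that $G$ is bi-orderable under additional arithmetic hypotheses. We remove these hypotheses and obtain an exact answer: $G$ is bi-orderable if and only if $m=1$ or $u$ is not a proper power. We also show that every knot group with a principal relator has residually torsion-free nilpotent commutator subgroup. For the larger class of tidy relators we give a sufficient condition for bi-orderability, and we show that no condition on the polynomial alone suffices.
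\end{abstract}

\section{Introduction}

A group is \emph{bi-orderable} if it has a total order invariant under multiplication on both sides. Such a group has no \emph{generalized torsion}: no non-empty product of conjugates of a non-trivial element is trivial. In turn, a group without generalized torsion has \emph{unique roots}, meaning that $a^n=b^n$ with $n\geq1$ implies $a=b$. This is because $a^{-n}b^n$ is a product of $n$ conjugates of $a^{-1}b$. We shall see that the three properties coincide for the one-relator groups ordered by Chiswell, Glass and Wilson \cite{CGW}, even after their arithmetic hypotheses are dropped, and that they can be read off from the relator.

Write $a^b=b^{-1}ab$, and in the free group on $x,t$ put $x_i=x^{t^i}$. Let $w$ be a word in $x_0,\dots,x_d$, where $d\geq1$, let $a_i$ be the exponent sum of $x_i$ in $w$, and set
\[ A_w(X)=a_0+a_1X+\dots+a_dX^d. \]
As in \cite{CGW}, the word $w$ is \emph{tidy} if $a_0a_d\neq0$, and a tidy word is \emph{principal} if $x_d$ occurs in only one syllable. After a cyclic permutation and possibly an inversion, a principal word has the form
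\begin{equation}\label{principal}
w=u\,x_d^{-m},\qquad u=u(x_0,\dots,x_{d-1}),\quad m\geq1.
\end{equation}
Throughout, $G=\langle x,t\mid w\rangle$ and $K$ is the normal closure of $x$ in $G$. Thus $K^\ab\cong\ZZ[X^{\pm1}]/(A_w)$, with $x_i$ corresponding to $X^i$. A \emph{proper power} is an element $z^k$ with $k\geq2$. For the word $u$, this term refers to the free group on $x_0,\dots,x_{d-1}$.

If $w$ is tidy and $G$ is bi-orderable, then $A_w$ has a positive root \cite[Theorem A]{CGW}. In the other direction, let $w$ be as in \eqref{principal} and let all roots of $A_w$ be real and positive. Extending work of Perron and Rolfsen \cite{PR}, Theorems C and D of \cite{CGW} show that $G$ is bi-orderable if $m=1$, or if
\begin{equation}\label{old}
\gcd(a_0,\dots,a_{d-1})=1\quad\text{and}\quad m\nmid a_{d-1}.
\end{equation}
Example 2.2 of \cite{CGW} points out an obstruction when $m>1$ and $u$ is a proper power. Our main result says that there is no other.

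\begin{theorem}\label{A}
Let $w$ be a principal word as in \eqref{principal}, and suppose that all roots of $A_w$ are real and positive. The following are equivalent.
\begin{enumerate}
\item[\rm(1)] $G$ is bi-orderable.
\item[\rm(2)] $G$ has no generalized torsion.
\item[\rm(3)] $G$ has unique roots.
\item[\rm(4)] $K$ is residually torsion-free nilpotent.
\item[\rm(5)] Either $m=1$ or $u$ is not a proper power.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (2) answers \cite[Question 3]{CGW} positively for these groups. For arbitrary one-relator groups the answer is negative \cite{AT}. The order itself comes from the following criterion.

\begin{quoted}[{\cite[Proposition 3.4]{LRR}, \cite[Theorem B]{CGW}}]
If $K$ is residually torsion-free nilpotent and all roots of the non-zero polynomial $A_w$ are real and positive, then $G$ is bi-orderable.
\end{quoted}

The substance of Theorem \ref{A} therefore lies in a statement about $K$, which also holds for many other polynomials.

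\begin{theorem}\label{B}
Let $w$ be a principal word as in \eqref{principal}.
\begin{enumerate}
\item[\rm(a)] $K$ is residually torsion-free nilpotent if and only if it has unique roots.
\item[\rm(b)] Suppose that $\gcd(a_0,\dots,a_{d-1},m)=1$, or that all roots of $A_w$ are real and positive. Then $K$ is residually torsion-free nilpotent if and only if $m=1$ or $u$ is not a proper power.
\end{enumerate}
\end{theorem}

Locally, $K$ is built from a free group by adjoining $m$th roots to $u,u^t,u^{t^2},\dots$ in turn. Such towers go back to Baumslag \cite{Ba}. They are used in \cite{CGW}, and in Johnson's proof \cite{Jo}, following Mayland, that two-bridge knot groups have residually torsion-free nilpotent commutator subgroups. Jaikin-Zapirain \cite{JZ} proved that a tower is residually torsion-free nilpotent provided that no root is ever adjoined to a proper power; see also \cite{JM}. Part (a) follows quickly from his theorem. The new point is (b). An element $u^{t^n}$ can become a proper power in the tower although $u$ is not one, so there are infinitely many conditions to check. We show that under either hypothesis of (b) the first condition implies all the others.

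Question 2 of \cite{CGW} asks whether positivity of the roots implies bi-orderability when $w$ is tidy but not principal. The answer is no, for every polynomial (Example \ref{Q2}). There is, however, a positive result which uses slightly more information than $A_w$.

Let $H$ be the image of $K$ in $K^\ab\otimes\QQ=\QQ[X]/(A_w)$, and let $\sigma$ be the automorphism of $H$ induced by $t$. The \emph{position} of an occurrence $w=a\,x_i\,b$ is the image of $a$ in $H$, and that of an occurrence $w=a\,x_i^{-1}b$ is the image of $ax_i^{-1}$. Adding these positions in the group ring $\QQ H$, with signs $+$ and $-$ respectively, gives the abelianized Fox derivative $f_i$ of $w$ with respect to $x_i$.

\begin{theorem}\label{C}
Let $w$ be a tidy word, and suppose that
\begin{enumerate}
\item[\rm(i)] some homomorphism $\ell\colon H\to\QQ$, evaluated at the positions of the occurrences of $x_d^{\pm1}$, attains its maximum at only one occurrence and its minimum at only one occurrence;
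\item[\rm(ii)] for each $j\geq0$, every common divisor of $f_0$ and $\sigma^j(f_d)$ in $\QQ H$ is a unit.
\end{enumerate}
Then $K$ is residually torsion-free nilpotent. If also all roots of $A_w$ are real and positive, then $G$ is bi-orderable.
\end{theorem}

This is only a sufficient condition: we do not classify the tidy words for which $G$ is bi-orderable.

Section 2 contains examples and an application to knots. Sections 3 and 4 concern roots and proper powers. Theorems \ref{A} and \ref{B} are proved in Section 5, and Theorem \ref{C} in Section 6.

\section{Examples and applications}

\begin{example}
The words $x_0^{-3}x_1^{6}x_2^{-2}$ and $x_0^{-2}x_1^{6}x_2^{-2}$ have polynomials $-(2X^2-6X+3)$ and $-2(X^2-3X+1)$. Both define bi-orderable groups, by Theorem \ref{A}. Each violates both conditions in \eqref{old}, and still does so if $t$ is replaced by $t^{-1}$. The more technical \cite[Theorem 7.4]{CGW} does not apply either, since $u^t\in\langle x_0,x_1\rangle$ in $G$.
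\end{example}

\begin{example}
Some hypothesis on $A_w$ is needed in Theorem \ref{B}(b). Let $w=x_0x_1^2x_0\,x_2^{-2}$, so that $A_w=2(1+X-X^2)$. Here $u$ is not a proper power, but in $K$ we have
\[ x_3^2=x_1x_2^2x_1=x_1x_0x_1^2x_0x_1=(x_1x_0x_1)^2. \]
The elements $x_3$ and $x_1x_0x_1$ differ in $K^\ab/2K^\ab$, so $K$ does not have unique roots.
\end{example}

The next two examples show that Theorem \ref{A} does not extend to tidy words.

\begin{example}\label{Q2}
Let $A=a_0+\dots+a_dX^d\in\ZZ[X]$ with $d\geq1$ and $a_0a_d\neq0$. Put
\[ y=x_0^{a_0}\cdots x_{d-1}^{a_{d-1}},\qquad z=x_d^{-a_d},\qquad w=yzy(zyz)^{-1}. \]
Then $w$ is tidy and not principal, and $A_w=A$. By \eqref{W} below, $G$ contains the iterated amalgam
\[ \langle x_0,\dots,x_{d-1}\rangle*_{\langle y\rangle}\langle y,z\mid yzy=zyz\rangle*_{\langle z\rangle}\langle x_d\rangle . \]
In the middle factor $(yz)^3=(zy)^3$ and $yz\neq zy$. Hence $G$ is not bi-orderable.
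\end{example}

\begin{example}
Let $r=x_0x_1^{-3}x_2$ and $w=\prod_{n=4}^{l}r\,x_1^n\,r\,x_1^{-n}$. Then $w$ is tidy and $A_w=2(l-3)(X^2-3X+1)$. The word $w$ is a product of conjugates of $r$, and $r$ is non-trivial in $K^\ab$, so $G$ has generalized torsion. When $w$ is written in $x$ and $t$, each subword $tx^{\pm n}t$ with $4\leq n\leq l$ occurs just once in the cyclic words $w^{\pm1}$. So pieces have length $O(l)$, whereas the length of $w$ is quadratic in $l$. For large $l$ the presentation satisfies $C'(1/6)$. Then $G$ is a torsion-free hyperbolic group, and so it has unique roots.
\end{example}

\begin{example}
Let $w=x_2x_1^{-1}x_2x_0x_2^{-1}x_0x_1^{-2}x_0^{-1}$, in which both $x_0$ and $x_2$ occur in three syllables. Here $A_w=X^2-3X+1$ and $H=\ZZ^2$, with $x_0,x_1,x_2$ mapping to $(1,0)$, $(0,1)$, $(-1,3)$. The positions of $x_2^{\pm1}$ are $(0,0)$, $(-1,2)$, $(0,2)$, so condition (i) of Theorem \ref{C} holds. The positions of $x_0^{\pm1}$ are $(-2,5)$, $(0,2)$, $(0,0)$.

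Since $\det\sigma=1$, the Newton polygons of $\sigma^j(f_2)$ and $f_0$ are triangles of areas $1$ and $2$. The Newton polygon of a non-unit common divisor would be a Minkowski summand of both. It would therefore be homothetic to both, with rational ratios, and $2$ would be a rational square. Thus (ii) holds, and $G$ is bi-orderable.
\end{example}

For knot groups the obstruction in Theorem \ref{A} never arises, and the extra hypotheses in \cite[Corollary 2.5(3)]{CGW} can simply be deleted.

\begin{cor}
Suppose that the group $G$ of a knot in $S^3$ has a presentation $\langle x,t\mid w\rangle$ with $w$ principal. Then $G'$ is residually torsion-free nilpotent. If all roots of the Alexander polynomial are real and positive, then $G$ is bi-orderable.
\end{cor}

\begin{proof}
Since $G^\ab\cong\ZZ$, we have $A_w(1)=\pm1$ and $K=G'$. So $A_w$ is the Alexander polynomial and its coefficients are coprime. By symmetry of the Alexander polynomial, $|a_0|=m$. If $u=z^k$, then $k$ divides $a_0,\dots,a_{d-1}$, hence also $m$, and so $k=\pm1$. Now apply Theorems \ref{B}(b) and \ref{A}.
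\end{proof}

\section{Towers of roots}

Let $w$ be tidy and put $w_i=w^{t^i}$, so that $K=\langle x_i\ (i\in\ZZ)\mid w_i\ (i\in\ZZ)\rangle$. Magnus's proof of the Freiheitssatz \cite[Section IV.5]{LS} shows that $F_i=\langle x_i,\dots,x_{i+d-1}\rangle$ is free on the given generators, and that for $j\geq0$ the group
\begin{equation}\label{W}
W_j=\langle x_0,\dots,x_{j+d-1}\mid w_0,\dots,w_{j-1}\rangle
\end{equation}
embeds naturally in $K$. In particular $W_0=F_0$. The relators $w_i$ are linearly independent in the abelianized free group, so
\[ H_2(K;\QQ)=0\quad\text{and}\quad H_2(W_j;\QQ)=0. \]

We use the rational form of Stallings' theorem \cite[Theorem 7.3]{St}: a homomorphism which is bijective on $H_1(-;\QQ)$ and surjective on $H_2(-;\QQ)$ induces, for each $c$, an injection of the largest torsion-free nilpotent quotients of class at most $c$ and an isomorphism of their Mal'cev completions.

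\begin{lem}\label{local}
If $w$ is tidy and every $W_j$ is residually torsion-free nilpotent, then so is $K$.
\end{lem}

\begin{proof}
Since $a_0a_d\neq0$, the elements $x_0,\dots,x_{d-1}$ give a basis of both $H_1(W_j;\QQ)$ and $H_1(K;\QQ)$. By Stallings' theorem, each non-trivial element of $W_j$ survives in a torsion-free nilpotent quotient of $K$. Every element of $K$ is conjugated into some $W_j$ by a power of $t$.
\end{proof}

From now until the end of Section 5, $w$ is principal as in \eqref{principal}, and $u_j=u^{t^j}\in F_j$. Then
\begin{equation}\label{tower}
W_{j+1}=W_j*_{(u_j=x_{j+d}^m)}\langle x_{j+d}\rangle .
\end{equation}
We need two known results about such amalgams. The first is \cite[Corollary 6.2]{CGW}. Suppose that a group is obtained from a free group by finitely many steps $U\mapsto U*_{(y=x^m)}\langle x\rangle$, where each $y$ is not a proper power in $U$. Then every element of this group which is not a proper power generates its own centralizer. The second is the following.

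\begin{quoted}[{Jaikin-Zapirain \cite[Theorem 1.2]{JZ}}]
Let $H_0$ be a finitely generated free group, embedded in its pro-$p$ completion $\mathbf F$. For $j\geq0$ let $H_{j+1}=\langle H_j,B_j\rangle$, where $B_j$ is a finitely generated abelian subgroup of $\mathbf F$ and $H_j\cap B_j$ is a maximal abelian subgroup of $H_j$. Then the natural map $H_j*_{H_j\cap B_j}B_j\to H_{j+1}$ is an isomorphism for every $j$.
\end{quoted}

\begin{prop}\label{criterion}
Suppose that $m\geq2$. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] $K$ is residually torsion-free nilpotent.
\item[\rm(b)] $K$ has unique roots.
\item[\rm(c)] For no $j\geq0$ is $u_j$ a proper power in $W_j$.
\end{enumerate}
\end{prop}

\begin{proof}
Torsion-free nilpotent groups have unique roots, so (a) implies (b).

Suppose that $u_j=z^k$ with $z\in W_j$ and $k\geq2$. Neither $z$ nor $x_{j+d}$ lies in the amalgamated subgroup in \eqref{tower}, so they do not commute. Hence $x_{j+d}$ and $x_{j+d}^z$ are distinct $m$th roots of $u_j$. Thus (b) implies (c).

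Assume (c). Choose a prime $p\nmid m$, and let $\mathbf F$ be the pro-$p$ completion of $H_0=W_0$. Suppose that $H_0,\dots,H_j$ have been constructed as in the theorem above, with $H_j$ identified with $W_j$. Since $p\nmid m$, the element $u_j$ has an $m$th root $b\in\mathbf F$. Put $B_j=\langle b\rangle$. The centralizer of $u_j$ in $H_j$ is $\langle u_j\rangle$, so $H_j\cap B_j=\langle u_j\rangle$, and this is a maximal abelian subgroup of $H_j$. The theorem identifies $H_{j+1}$ with $W_{j+1}$. Thus every $W_j$ embeds in $\mathbf F$, which is residually torsion-free nilpotent. Lemma \ref{local} gives (a).
\end{proof}

\section{Proper powers in amalgams and free groups}

The three lemmas of this section do not involve $G$. The first describes how an element of a subgroup can acquire a root in an amalgam.

\begin{lem}\label{tree}
Let $W=U*_{(y=x^m)}\langle x\rangle$, where $y\in U$ has infinite order and $m\geq2$. Let $y\in E\leq U$ and $B=\langle E,x\rangle$. Suppose that $b\in B$ is a proper power in $W$ but not in $B$. Then $b$ is conjugate in $B$ to an element of $E$ which is either a proper power in $U$ or conjugate in $U$ to $y^{\pm1}$.
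\end{lem}

\begin{proof}
Write $b=z^k$ with $k\geq2$. Let $T$ be the Bass--Serre tree of $W$ \cite{Se}, and let $\epsilon$ be the edge joining the vertices with stabilizers $U$ and $\langle x\rangle$. The translates of $\epsilon$ under $B$ form a $B$-invariant subtree $T_B$. The normal form theorem gives $B\cap U=E$.

Suppose that $b$ fixes no vertex. Then $b$ and $z$ have the same axis, and it lies in $T_B$. So $zg\epsilon=g'\epsilon$ for some $g,g'\in B$. This gives $z\in g'\langle y\rangle g^{-1}\subseteq B$, a contradiction.

Therefore $b$ fixes a vertex of $T_B$, and after conjugating in $B$ we may assume that $b\in\langle x\rangle$ or $b\in E$. In the first case $b=x^{\pm1}$, since $b$ is not a proper power in $B$. Then $b$ fixes exactly one vertex, which $z$ must also fix. So $z\in\langle x\rangle$, which is impossible.

Hence $b\in E$. The element $z$ fixes some vertex. If $z\in U$, then $b$ is a proper power in $U$. Otherwise $b$ fixes an edge at the vertex stabilized by $U$, and so is conjugate in $U$ to some $y^n$. Either $n=\pm1$, or again $b$ is a proper power in $U$.
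\end{proof}

For the next lemma we need a theorem of Baumslag and Steinberg \cite{BS}. Let $\omega$ be an element of the free group of rank $d$ which is neither primitive nor a proper power. If $\omega(g_1,\dots,g_d)=z^k$ in some free group, with $k\geq2$, then $\langle g_1,\dots,g_d,z\rangle$ has rank at most $d-1$.

\begin{lem}\label{one}
Let $F=\langle s\rangle*C$ be free of rank $d$, and let $u\in F$ have non-zero exponent sum in $s$. Let $E=\langle C,u\rangle$, which is free on $u$ together with a basis of $C$. If $v\in E$ is a proper power in $F$ but not in $E$, then the exponent sum of $u$ in $v$ is $\pm1$.
\end{lem}

\begin{proof}
Write $v=z^k$ with $k\geq2$, and put $E^+=\langle E,z\rangle$. The image of $E^+$ in $F^\ab$ has finite index, so $E^+$ has rank at least $d$. By the theorem just quoted, $v$ is primitive in $E$. Hence $E*_{(v=\zeta^k)}\langle\zeta\rangle$ is free of rank $d$. It maps onto $E^+$, and this map is an isomorphism because free groups of finite rank are Hopfian.

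Since $C$ is a free factor of $F$, it is a free factor of $E^+$, of rank $d-1$. The quotient of $E^+$ by the normal closure of $C$ is therefore infinite cyclic. This quotient is $\langle u,\zeta\mid u^n=\zeta^k\rangle$, where $n$ is the exponent sum in question. It maps onto $(\ZZ/n\ZZ)*(\ZZ/k\ZZ)$, which is non-abelian unless $n=\pm1$.
\end{proof}

\begin{lem}\label{count}
Let $\Pi=\langle s\rangle*\langle c\rangle$, where $s$ has infinite order and $c$ has order $m$. Let $y$ be a conjugate of $s^a$, where $a\neq0$. Suppose that $v\in\Pi$ is given by a word in $y$ and $c$ whose exponent sum in $y$ is $1$ and whose exponent sum in $c$ is not divisible by $m$. Then $v$ is not a proper power in $\Pi$.
\end{lem}

\begin{proof}
By the hypotheses on exponent sums, $v$ is conjugate to a product
\[ y^{i_1}c^{j_1}\cdots y^{i_l}c^{j_l},\qquad l\geq1,\quad i_\nu\neq0,\quad c^{j_\nu}\neq1,\quad \textstyle\sum_\nu i_\nu=1. \]
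Write $y=g^{-1}s^ag$. Multiplying $g$ on the left by a power of $s$, or on the right by a power of $c$, does not change the conjugacy class of this product. So we may assume that $g$ is trivial, or begins with a syllable in $\langle c\rangle$ and ends with one in $\langle s\rangle$. Then $\prod_\nu g^{-1}s^{ai_\nu}g\,c^{j_\nu}$ is cyclically reduced as written, and has at least two syllables.

Give each syllable of the form $s^{ai}$ the weight $i$, and every other syllable the weight $0$. The contributions of $g$ and $g^{-1}$ cancel, so the total weight is $1$. If this cyclically reduced word is a $k$th power, it consists of $k$ identical blocks of syllables, and so $k$ divides $1$.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}

Both theorems rest on the following result.

\begin{prop}\label{key}
Suppose that $m\geq2$ and that $u$ is not a proper power in $F_0$. Suppose also that
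\begin{enumerate}
\item[\rm(I)] $\gcd(a_0,\dots,a_{d-1},m)=1$, or
\item[\rm(II)] all roots of $A_w$ are real and positive.
\end{enumerate}
Then for no $n\geq0$ is $u_n$ a proper power in $W_n$.
\end{prop}

\begin{proof}
If $d=1$, then $u=x_0^{\pm1}$ and $u_n$ generates the infinite cyclic group $W_n$. So let $d\geq2$, and suppose that $u_n$ is a proper power in $W_n$. For $i\in\ZZ$ put
\[ E_i=\langle x_i,\dots,x_{i+d-2},\,x_{i+d-1}^m\rangle=\langle x_i,\dots,x_{i+d-2},\,u_{i-1}\rangle\leq F_i\cap F_{i-1}. \]

\emph{Step 1: descent to a free group.}
Put $v_n=u_n$. Suppose that $v_i\in F_i$ is conjugate in $K$ to $u_n$, and is a proper power in $W_i$ but not in $F_i$. This holds for $i=n$, and it forces $i\geq1$. Apply Lemma \ref{tree} with $W=W_i$, $U=W_{i-1}$, $E=E_i$ and $B=F_i$. It shows that $v_i$ is conjugate in $F_i$ to some $v_{i-1}\in E_i$, which is either a proper power in $W_{i-1}$ or conjugate to $u_{i-1}^{\pm1}$.

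The second alternative cannot occur. Indeed, $u_j$ has class $mX^{j+d}$ in $K^\ab$, so $A_w$ would divide $X^{n-i+1}\mp1$ in $\QQ[X]$. Under (I), Gauss's lemma would give $m=1$. Under (II), this binomial would have at least two positive roots, counted with multiplicity, which it does not.

So we can continue until $v_{i-1}$ is a proper power in $F_{i-1}$. This happens at the latest when $i-1=0$. After conjugating by a power of $t$ and renumbering, we have an integer $r\geq1$ and elements $v_i\in F_i$, for $0\leq i\leq r$, such that
\begin{itemize}
\item $v_r=u_r$;
\item $v_i$ is conjugate in $F_i$ to $v_{i-1}\in E_i$, for $1\leq i\leq r$;
\item $v_0$ is a proper power in $F_0$, but not in $F_1$ and hence not in $E_1$.
\end{itemize}

\emph{Step 2: symmetric functions of the roots.}
Let $\lambda_1,\dots,\lambda_d$ be the roots of $A_w$. Let $e_s$ and $h_s$ be their elementary and complete homogeneous symmetric functions of degree $s$. Thus $e_s=(-1)^{s-1}a_{d-s}/m$ for $1\leq s\leq d$, and
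\begin{equation}\label{eh}
\sum_{l=0}^{\min(s,d)}(-1)^le_lh_{s-l}=0\qquad(s\geq1),
\end{equation}
with $e_0=h_0=1$. The coefficient of $X^{d-1}$ in the remainder of $X^{d-1+s}$ modulo $A_w$ is $h_s$, because it satisfies the same recurrence with the same initial values.

Each $v_i$ has class $mX^{r+d}$ in $\QQ[X]/(A_w)$. The exponent sums of $x_i,\dots,x_{i+d-1}$ in $v_i\in F_i$ are therefore the coefficients of the remainder of $mX^{r-i+d}$. In particular, that of $x_{i+d-1}$ is $mh_{r-i+1}$. For $i\geq1$ it is divisible by $m$, since $v_i$ is conjugate in $F_i$ into $E_i$. The case $i=1$ also shows that when $v_0$ is written in the basis $x_1,\dots,x_{d-1},u$ of $E_1$, the exponent sum of $u$ is $h_r$. Lemma \ref{one} applies to $E_1\leq F_0$ because $a_0\neq0$. We conclude that
\begin{equation}\label{h}
h_1,\dots,h_r\in\ZZ\qquad\text{and}\qquad h_r=\pm1.
\end{equation}

\emph{Step 3: case} (I).
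Let $p$ be a prime such that $v_0$ is a $p$th power in $F_0$. The remainder $R$ of $mX^{r+d}$ modulo $A_w$ lies in $p\ZZ[X]$, by Step 2 with $i=0$. By Gauss's lemma, $mX^{r+d}-R=A_wS$ with $S\in\ZZ[X]$, and $S$ has leading coefficient $-1$. Thus $A_wS\equiv mX^{r+d}\pmod p$, and neither factor on the left vanishes modulo $p$. It follows that $p\nmid m$ and $A_w\equiv-mX^d\pmod p$. So $e_1,\dots,e_d$ lie in the ideal $p\ZZ_{(p)}$ of the localization $\ZZ_{(p)}$. By \eqref{eh} so does $h_r$, contrary to \eqref{h}.

\emph{Step 4: case} (II).
Now $h_r$ and $e_1,\dots,e_d$ are positive. By \eqref{eh} and \eqref{h}, we have $h_r=1$, and $e_s$ is a positive integer for $s\leq\min(r,d)$.

If $r\geq d$, then $\lambda_1\cdots\lambda_d=e_d\geq1$. So some $\lambda_l\geq1$, and $h_r>\lambda_l^r\geq1$. If $2\leq r<d$, then $h_r>e_r\geq1$. Both are impossible, so $r=1$ and $e_1=h_1=1$. Hence $0<2e_2<e_1^2=1$. In particular $e_2$ is not an integer, that is,
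\[ m\nmid a_{d-2}. \]

Let $\Pi$ be as in Lemma \ref{count}. Define $\pi\colon F_0\to\Pi$ by sending $x_0$ to $s$, $x_{d-1}$ to $c$, and the other generators to $1$. Since $u_1=v_1$ is conjugate in $F_1$ into $E_1$, the element $u$ is conjugate in $F_0$ into $E_0$. As $\pi(E_0)=\langle s\rangle$, the element $y=\pi(u)$ is a conjugate of $s^{a_0}$.

Next, $v_0$ is conjugate to $u_1$ in $F_1$. So, as a word in $x_1,\dots,x_{d-1},u$, it has exponent sum $a_{d-2}$ in $x_{d-1}$, as well as exponent sum $h_1=1$ in $u$. By Lemma \ref{count}, $\pi(v_0)$ is not a proper power in $\Pi$. But $v_0$ is a proper power in $F_0$, and this contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $m=1$, then $W_j=F_0$ for all $j$. By Lemma \ref{local}, $K$ is residually torsion-free nilpotent, and so it has unique roots. If $m\geq2$, then (a) is contained in Proposition \ref{criterion}, and (b) follows from Propositions \ref{criterion} and \ref{key}.
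\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ hold in every group. Theorem \ref{B} gives $(3)\Rightarrow(4)$ and $(4)\Leftrightarrow(5)$. The criterion quoted in the Introduction gives $(4)\Rightarrow(1)$.
\end{proof}

\section{Proof of Theorem \ref{C}}

The idea of deducing residual nilpotence from a free kernel and a torsion-free module of Fox derivatives comes from \cite{JZ,JM}. The following lemma allows us to work over a commutative ring.

\begin{lem}\label{meta}
Let $V$ be a finitely generated group with $H_2(V;\QQ)=0$, and let $L$ be the kernel of $V\to V^\ab\otimes\QQ$. If $L$ is free and $V/L'$ is residually torsion-free nilpotent, then $V$ is residually torsion-free nilpotent.
\end{lem}

\begin{proof}
Apply Stallings' theorem to a map from a free group to $V$ which is bijective on $H_1(-;\QQ)$. It shows that the pronilpotent Mal'cev completion of $V$ is a map $\mu\colon V\to\exp\hat\f$, where $\hat\f$ is the degree completion of a finitely generated free Lie algebra $\f$ over $\QQ$. Write $\hat\f'$ and $\hat\f''$ for the closures of the derived subalgebras $\f'$ and $\f''$. We have $\mu^{-1}(\exp\hat\f')=L$, so it suffices to prove that $\mu$ is injective on $L$.

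Let $b_1,\dots,b_n$ be distinct members of a basis of $L$, and put $\beta_i=\log\mu(b_i)$. We claim that the $\beta_i$ are linearly independent modulo $\hat\f''$. Suppose that $\sum k_i\beta_i\in\hat\f''$ with $k_i\in\ZZ$, and let $b=\prod b_i^{k_i}$. Then $\mu(b)\in\exp\hat\f''$. So $b$ is trivial in every torsion-free nilpotent metabelian quotient of $V$, since the Mal'cev completion of such a quotient is metabelian. As $V/L'$ is metabelian and residually torsion-free nilpotent, $b\in L'$. Hence all $k_i$ vanish, as claimed.

By the Shirshov--Witt theorem, $\f'$ is free on a set $Y$ of homogeneous elements, and $\hat\f'/\hat\f''=\prod_{y\in Y}\QQ y$. Choose $y_1,\dots,y_n\in Y$ for which the corresponding coordinates of $\beta_1,\dots,\beta_n$ form an invertible matrix. Killing the other elements of $Y$ retracts $\hat\f'$ onto the completed free Lie algebra on $y_1,\dots,y_n$. A continuous automorphism of this algebra carries the images of the $\beta_i$ to the $y_i$. By Magnus's theorem the elements $\exp y_i$ freely generate a free group. So $\mu$ is injective on $\langle b_1,\dots,b_n\rangle$, and hence on $L$.
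\end{proof}

Now let $w$ satisfy the hypotheses of Theorem \ref{C}. Fix $j\geq0$ and put $V=W_j$. Let $Q\cong\ZZ^d$ be the image of $V$ in $H$, and let $L$ be the kernel of $V\to Q$. This is the subgroup $L$ of Lemma \ref{meta}. Let $\mathcal X$ be the covering of the presentation complex of \eqref{W} with fundamental group $L$. It has a vertex for each $q\in Q$. Starting at $q$ there is an edge labelled $x_n$ for each $0\leq n<j+d$, and a $2$-cell labelled $w_i$ for each $0\leq i<j$.

The next argument is in the spirit of Brown's criterion \cite{Br} and of Linton's theorem on free kernels \cite{Li}.

\begin{lem}\label{free}
The group $L$ is free.
\end{lem}

\begin{proof}
Let $\alpha\leq\beta$ be the minimum and maximum in hypothesis (i). For $0\leq i<j$, give the $w_i$-cell and the $x_{i+d}$-edge starting at $q$ the \emph{level} $\ell(\sigma^{-i}q)$. The levels lie in a discrete subgroup of $\QQ$. The $x_{i+d}$-edges on the boundary of a $w_i$-cell of level $\nu$ have levels in $[\nu+\alpha,\nu+\beta]$, and each extreme is attained at exactly one place on the boundary.

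Match the cell with its highest $x_{i+d}$-edge if $\nu\geq0$, and with its lowest if $\nu<0$. This is a bijection from the $w_i$-cells to the $x_{i+d}$-edges whose levels lie outside $[\alpha,\beta)$. Let $\Gamma$ be the graph consisting of all vertices and all unmatched edges.

We rebuild $\mathcal X$ from $\Gamma$ by attaching each cell together with its matched edge. Take $i=0,\dots,j-1$ in turn. For each $i$, first attach the cells of non-negative level in increasing order of level, and then those of negative level in decreasing order. When a cell is attached, its matched edge is new and occurs once in its boundary, and its other edges are already present. These steps do not change the homotopy type, so $L\cong\pi_1(\Gamma)$.
\end{proof}

Let $\Lambda=\QQ Q$, a Laurent polynomial ring, and let $M=C_1(\mathcal X;\QQ)/\partial C_2(\mathcal X;\QQ)$. By Fox calculus, the $\Lambda$-module $M$ has generators $\varepsilon_0,\dots,\varepsilon_{j+d-1}$ and relators
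\[ \rho_i=\sum_{n=0}^d\sigma^i(f_n)\,\varepsilon_{i+n}\qquad(0\leq i<j). \]
We treat it by the argument that Abramov \cite{Ab} used to bound the denominators of rational solutions of difference equations.

\begin{lem}\label{tf}
The $\Lambda$-module $M$ is torsion-free.
\end{lem}

\begin{proof}
Suppose that $\sum\gamma_i\rho_i$ has all its coordinates in $\Lambda$, where the $\gamma_i$ lie in the field of fractions of $\Lambda$. It suffices to show that all $\gamma_i$ lie in $\Lambda$.

If not, some prime element $\theta$ of the unique factorization domain $\Lambda$ divides the reduced denominator of some $\gamma_i$. Let $i$ and $i'$ be the least and greatest indices for which this happens. The coefficient of $\varepsilon_i$ is $\gamma_i\sigma^i(f_0)$ plus terms with no $\theta$ in the denominator, so $\theta$ divides $\sigma^i(f_0)$. Likewise, the coefficient of $\varepsilon_{i'+d}$ shows that $\theta$ divides $\sigma^{i'}(f_d)$. Thus $\sigma^{-i}(\theta)$ divides both $f_0$ and $\sigma^{i'-i}(f_d)$ in $\QQ H$. It is not a unit, since the units of $\QQ H$ are the non-zero scalar multiples of elements of $H$. This contradicts hypothesis (ii).
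\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Lifting loops to $\mathcal X$ gives the Magnus homomorphism $V\to M\rtimes Q$. On $L$ it is the natural map $L\to H_1(\mathcal X;\QQ)\subseteq M$. Since $L$ is free by Lemma \ref{free}, the kernel is $L'$. By Lemma \ref{tf}, the finitely generated module $M$ embeds in a free module $\Lambda^N$. Hence $V/L'$ embeds in $\Lambda^N\rtimes Q$.

Let $I$ be the augmentation ideal of $\Lambda$. The groups $(\Lambda/I^n)^N\rtimes Q$ are torsion-free nilpotent, and $\bigcap_nI^n=0$. So $V/L'$ is residually torsion-free nilpotent, and by Lemma \ref{meta} so is $V=W_j$. As $j$ was arbitrary, Lemma \ref{local} shows that $K$ is residually torsion-free nilpotent. The last assertion follows from the criterion quoted in the Introduction.
\end{proof}

\end{document}
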